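# Maximum Amplitude of Periodic Wave Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how high a spatially periodic wave group can grow under the focusing nonlinear Schrödinger (NLS) equation. The amplitude of every periodic solution of finite energy stays in an interval given explicitly by its Zakharov–Shabat spectrum. For almost every initial profile, small or large, the amplitude at each fixed position returns arbitrarily close to both ends of this interval. As a consequence, we obtain the exact all-time amplification factor of the Benjamin–Feir instability over all small perturbations of a given period, and we show that almost every perturbation realizes it in the small-perturbation limit. The critical wavenumber for wave dislocation, known for the Soliton on Finite Background, is shown to hold for generic perturbations.

## 1 Introduction

Extreme waves, also called *freak* or *rogue waves*, rise far above the surrounding wave field. One mechanism that produces them is the *Benjamin–Feir (BF) instability* of a uniform wave train. Karjanto [11] studied it through one exact solution of the NLS equation, the *Soliton on Finite Background* (SFB) of Akhmediev and Korneev [1]. For perturbation wavenumber $0<\kappa<\sqrt2$, its amplification factor is $1+2\sqrt{1-\kappa^2/2}<3$, and it has *wave dislocations* when $\kappa<\sqrt{3/2}$. Peak heights are also known for higher-order breathers [5] and for finite-gap solutions [2, 16]. These are special families. A general periodic perturbation opens infinitely many gaps, and a finite-gap approximation controls it only for a finite time.

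In this paper, we treat arbitrary periodic profiles for all time. In Section 2, we prove that every periodic solution in the Sobolev space $H^1$ satisfies
$$S_-\le |u(x,t)|\le S_+,\qquad S_+=\sum_j b_j,\qquad S_-=\max\{0,\;2\max_j b_j-S_+\},$$
where the $b_j$ are the imaginary parts of the periodic and antiperiodic eigenvalues in the upper half-plane (Theorem 2).

In Section 3, we show that a finite-gap wave group can be made nonresonant without changing its period. In Section 4, we combine this with the coordinates of Kappeler and Topalov [10] to obtain the main result: *for almost every initial profile and every $x$, the limit points of $|u(x,t)|$ as $t\to\infty$ fill exactly the interval $[S_-,S_+]$* (Theorem 5). It follows that the amplification factor of the BF instability is
$$\mathcal A(\kappa)=1+2\sum_{1\le j<\sqrt2/\kappa}\sqrt{1-\tfrac12 j^2\kappa^2}, \tag{1}$$
both for the worst perturbation and for a typical one (Theorem 6).

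Section 5 deals with wave dislocation. Section 6 compares the results with earlier work. Conclusions and open problems follow in Sections 7 and 8.

## 2 Periodic Spectrum and Amplitude Bounds

### 2.1 Modelling of Wave Envelopes

The normalized equation of [11] is $\psi_\tau+i\psi_{\xi\xi}+i|\psi|^2\psi=0$. With $u(x,t)=\overline{\psi(\sqrt2\,x,2t)}$ it becomes
$$iu_t+u_{xx}+2|u|^2u=0,\qquad u(x,0)=u_0(x). \tag{2}$$
The perturbation wavenumber $\kappa$ corresponds to the period $L=\sqrt2\,\pi/\kappa$ in $x$, and the plane wave to $u_0=1$. Equation (2) is globally well posed in $H^1=H^1(\mathbb R/L\mathbb Z;\mathbb C)$, and smooth data give smooth solutions [4].

### 2.2 Periodic Spectrum

To a profile $u\in H^1$ we attach the Zakharov–Shabat system
$$\varphi_x=(-i\lambda\sigma_3+Q)\varphi,\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}. \tag{3}$$
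Let $M(x,\lambda)$ be its transfer matrix from $x$ to $x+L$. Put
$$\Delta=\tfrac12\operatorname{tr}M,\qquad K=i(M-\Delta I),\qquad D=1-\Delta^2 .$$
These are entire functions of $\lambda$, with $\operatorname{tr}K=0$ and $K^2=DI$. For real $\lambda$ we have $M\in SU(2)$, so $K$ is Hermitian, $D\ge0$ and $\|K\|=\sqrt D$.

The function $D$ is independent of $x$ and is conserved by (2). Its zeros, counted with multiplicity, are the *eigenvalues*. Real eigenvalues have even multiplicity, and the others come in conjugate pairs. We list those in the upper half-plane $\mathbb C_+$ as $\lambda_j$, put $b_j=\operatorname{Im}\lambda_j$, and define $S_\pm(u)$ as in Section 1. We write $b_{\max}=\max_j b_j$, which is $0$ if the list is empty. A profile is *finite-gap* if the list is finite.

We use two known facts.

- **Asymptotics** [6]. As $|\lambda|\to\infty$, $M=e^{-i\lambda L\sigma_3}+o(e^{L|\operatorname{Im}\lambda|})$. Hence, on the circles $|\lambda|=(m+\frac12)\pi/L$ and on the imaginary axis,
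$$K=\sin(\lambda L)\,(\sigma_3+o(1)),\qquad D=\sin^2(\lambda L)\,(1+o(1)). \tag{4}$$
- **Counting lemma** [9, Lemma 1.1]. Locally uniformly in $u$, for $N$ large, each disc $|\lambda-m\pi/L|<\pi/(4L)$ with $|m|>N$ contains two eigenvalues. The disc $|\lambda|<(N+\frac14)\pi/L$ contains $4N+2$ eigenvalues, and there are no others.

Two further formulas are derived in Appendix A. First, with the branch $\sqrt{D}\sim\sin(\lambda L)$,
$$\frac{K(x,i\nu)}{\sqrt{D(i\nu)}}=\sigma_3+\frac{Q(x)}{\nu}+o(\nu^{-1}),\qquad \nu\to+\infty. \tag{5}$$
Second, let $\hat u_k$ be the Fourier coefficients of $u$. An eigenvalue with $|\lambda-m\pi/L|<\pi/(4L)$, $m\neq0$, satisfies
$$|\operatorname{Im}\lambda|\le|\hat u_{-m}|+Cm^{-2}, \tag{6}$$
with $C$ uniform on bounded subsets of $H^1$.

**Proposition 1.** *The functions $S_+$, $S_-$ and $b_{\max}$ are finite and continuous on $H^1$.*

**Proof.** By (6) and the Cauchy–Schwarz inequality, the discs with $|m|>N$ contribute $O(N^{-1/2})$ to $S_+$, locally uniformly in $u$. The remaining $4N+2$ eigenvalues depend continuously on $u$ by Rouché's theorem. ∎

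### 2.3 Amplitude Bounds

**Theorem 2.** *Every solution of (2) with $u_0\in H^1$ satisfies*
$$S_-(u_0)\le|u(x,t)|\le S_+(u_0)\qquad\text{for all }x,t\in\mathbb R .$$

**Proof.** Since $D$ is conserved, it suffices to consider one profile $u$ at one point $x$. As $S_+<\infty$, the product
$$B=\prod_jB_j,\qquad B_j(\lambda)=\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}=1-\frac{2ib_j}{\lambda-\bar\lambda_j},$$
converges to a meromorphic function. It satisfies $|B|=1$ on $\mathbb R$ and $|B|\le1$ on $\mathbb C_+$. Since $|i\nu-\bar\lambda_j|\ge\nu$, dominated convergence gives $B(i\nu)=1-2S_+/\nu+o(\nu^{-1})$.

The function $D/B$ is entire, has no zeros in $\mathbb C_+$, and has only zeros of even order. Write $D/B=E^2$ with $E$ entire, and set
$$\Theta=\sigma_3K/E .$$
This matrix is holomorphic in $\mathbb C_+$, and $\det\Theta=B$. On $\mathbb R$ it is unitary away from the zeros of $E$, so those zeros are removable singularities. By (4), $\|\Theta\|\le1+o(1)$ on an expanding sequence of upper semicircles. The maximum principle gives $\|\Theta\|\le1$ on $\mathbb C_+$.

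For a suitable sign of $E$, formula (5) yields
$$\Theta(i\nu)=I-\frac{Z}{\nu}+o(\nu^{-1}),\qquad Z=S_+I-\begin{pmatrix}0&u(x)\\ \overline{u(x)}&0\end{pmatrix}.$$
The Hermitian matrix $Z$ has eigenvalues $S_+\pm|u(x)|$. Since $\Theta$ is a contraction, $Z\ge0$. This is the upper bound.

For the lower bound, fix $j$. The matrix $\Theta(\lambda_j)$ is singular. Let $\Pi$ be the orthogonal projection onto a line in its kernel. Following Potapov [14], we divide out one factor:
$$\Theta_1=\Theta\,(I-\Pi+B_j^{-1}\Pi).$$
Then $\Theta_1$ is holomorphic in $\mathbb C_+$, unitary on $\mathbb R$, and of norm at most $1+o(1)$ on the semicircles. So it is also a contraction. Its expansion is $\Theta_1(i\nu)=I-(Z-2b_j\Pi)/\nu+o(\nu^{-1})$, whence $Z\ge2b_j\Pi$. Comparing the largest eigenvalues gives $S_++|u(x)|\ge2b_j$. ∎

## 3 Finite-Gap Wave Groups

### 3.1 Invariant Tori

We recall the polynomial description of finite-gap solutions (see [15, 16]). Let $R$ be a real monic polynomial of degree $2n$ with simple non-real roots. Define $b_1,\dots,b_n$ and $S_\pm(R)$ from its roots in $\mathbb C_+$. Let $T_R$ be the set of matrices
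$$H(\lambda)=\begin{pmatrix}f&i(g+ih)\\-i(g-ih)&-f\end{pmatrix},\qquad f^2+g^2+h^2=R,$$
where $f,g,h$ are real polynomials, $f$ is monic of degree $n$, and $\deg g,\deg h<n$. Write $c=g+ih$, and let $u_H$ be the coefficient of $\lambda^{n-1}$ in $c$.

Since $R$ has simple roots, $H(\lambda)\ne0$ for all $\lambda\in\mathbb C$. Some real combination of $g$ and $h$ is therefore coprime to $f$, and so $(f,g,h)\mapsto f^2+g^2+h^2$ is a submersion along $T_R$. Also $|f|,|g|,|h|\le\sqrt R$ on $\mathbb R$. Thus $T_R$ is a compact analytic manifold of dimension $n$.

Let $y=\sqrt R\sim\lambda^n$ near infinity, and let $(\cdot)_+$ denote the polynomial part of a Laurent series there. For $a$ in the space $\mathcal P$ of real polynomials of degree less than $n$, define
$$V_a=-i\,(aH/y)_+,\qquad X_aH=[V_a,H].$$
These are the standard commuting vector fields of the NLS hierarchy on $T_R$. The field $X_1$ rotates the phase of $u_H$, and $V_\lambda$ is the matrix in (3) with $u=u_H$. For $n\ge3$, the function $u_{H(x,t)}$ with
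$$H(x,t)=\exp(X_{x\lambda+2t\lambda^2})H \tag{7}$$
solves the NLS equation.

If $X_aH=0$, then $V_a$ is a polynomial multiple of the nowhere vanishing matrix $H$. Comparing degrees gives $a=0$. So the fields $X_a$ span every tangent space.

**Proposition 3.** *The manifold $T_R$ is connected, so the flows identify it with a torus $\mathcal P/\Lambda_R$, where $\Lambda_R$ is a lattice. Moreover,*
$$\max_{T_R}|u_H|=S_+(R),\qquad \min_{T_R}|u_H|\le S_-(R).$$

**Proof.** For real $\mu$, let $Y_\mu$ be the field $X_a$ with $a=\sum_{k=0}^{n-1}\mu^k(\lambda^{-k-1}y)_+$. Its coefficients in $\mu$ form a basis of each tangent space. For this $a$ we have $V_a=-i(H(\lambda)-H(\mu))/(\lambda-\mu)$, and hence
$$Y_\mu c(\lambda)=2i\,\frac{f(\mu)c(\lambda)-c(\mu)f(\lambda)}{\lambda-\mu},\qquad Y_\mu\operatorname{Re}u_H=2h(\mu).$$
The critical points of $\operatorname{Re}u_H$ are therefore the points with $h=0$. There $R=(f+ig)(f-ig)$, so $f+ig$ has one root from each conjugate pair of roots of $R$. Write the imaginary parts of these roots as $-\epsilon_jb_j$, with $\epsilon_j=\pm1$. The signs determine the critical point, and $u_H=\sum_j\epsilon_jb_j$.

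At such a point,
$$Y_\nu Y_\mu\operatorname{Re}u_H=-4\,\frac{f(\mu)g(\nu)-f(\nu)g(\mu)}{\mu-\nu}.$$
The coefficient matrix of the fraction is the Bézout matrix of $f$ and $g$. By Hermite's theorem [12], for coprime $f,g$ it is nonsingular, and it has as many positive eigenvalues as $f+ig$ has roots in the lower half-plane. So the Hessian of $\operatorname{Re}u_H$ is nondegenerate, with one negative direction for each $\epsilon_j=+1$.

In particular, $\operatorname{Re}u_H$ has exactly one local maximum, with value $S_+(R)$. Each component of $T_R$ contains a local maximum, so $T_R$ is connected. Phase invariance gives $\max|u_H|=S_+(R)$.

If $\min|u_H|=0$, there is nothing more to prove. Otherwise, rotate a minimum point so that $u_H>0$. It is then a critical point of $\operatorname{Re}u_H$, and
$$0\le\operatorname{Hess}|u_H|=\operatorname{Hess}\operatorname{Re}u_H+\frac{(d\operatorname{Im}u_H)^2}{u_H}.$$
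The last term has rank at most one, so at most one $\epsilon_j$ is $+1$. Since $u_H>0$, exactly one is. Thus $u_H=2b_j-S_+(R)\le S_-(R)$. ∎

### 3.2 Nonresonance at a Fixed Period

A solution explores its whole torus, up to phase, when its frequencies are rationally independent. We must arrange this while keeping the period $L$ fixed.

**Proposition 4.** *Let $u_0\in H^1$ have exactly $n\ge3$ eigenvalues in $\mathbb C_+$, all simple. There are smooth $L$-periodic solutions $u_k$ of the NLS equation, with $u_k(\cdot,0)\to u_0$ in $H^1$, and numbers $\delta_k\to0$, such that for every $x$*
$$\sup_t|u_k(x,t)|\ge S_+(u_0)-\delta_k,\qquad \inf_t|u_k(x,t)|\le S_-(u_0)+\delta_k .$$

**Proof.** A prime denotes $\partial/\partial\lambda$. A dot denotes a derivative with respect to the coefficients of $R$ in a given direction.

*Step 1: the profile lies on a torus.* Put $R^0=\prod_j(\lambda-\lambda_j)(\lambda-\bar\lambda_j)$. Then $D=\beta_0^2R^0$, where $\beta_0$ is entire, real on $\mathbb R$, and has only real zeros.

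The matrix $H(x)=K(x,\cdot)/\beta_0$ is entire, because $\|K\|=|\beta_0|\sqrt{R^0}$ on $\mathbb R$. By (4) it is a polynomial of degree at most $n$. By (5), for a suitable sign of $\beta_0$, it belongs to $T_{R^0}$ and $u_{H(x)}=u_0(x)$. The equation $M_x=[-i\lambda\sigma_3+Q,M]$ gives $H_x=X_\lambda H$. Since $H(L)=H(0)$, we have $L\lambda\in\Lambda_{R^0}$.

The constant polynomial $\pi$ lies in every $\Lambda_R$. Choose linearly independent $a_1,\dots,a_n\in\Lambda_{R^0}$ with $a_1=L\lambda$ and $a_n=\pi$. For $R$ near $R^0$, choose $H_R\in T_R$ analytically, with $H_{R^0}=H(0)$. By the implicit function theorem, the $a_j$ continue analytically to $a_j(R)\in\Lambda_R$, and $a_n(R)=\pi$.

*Step 2: Floquet exponents.* Let $a=a_j(R)$. Along the closed orbit $H^{(\tau)}=\exp(\tau X_a)H_R$, $0\le\tau\le1$, solve $\Psi_\tau=V_a\Psi$ with $\Psi(0)=I$. Then $H^{(\tau)}=\Psi H_R\Psi^{-1}$, so $\Psi(1)$ commutes with $H_R$. Therefore
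$$\Psi(1)=\alpha I+\beta H_R,\qquad\alpha^2-\beta^2R=1,$$
with $\alpha,\beta$ entire in $\lambda$ and analytic in $R$.

Near infinity, the matrix $G(\tau)=\frac12(I+H^{(\tau)}\sigma_3/y)=I+O(\lambda^{-1})$ satisfies $H^{(\tau)}G=yG\sigma_3$. Hence $G(\tau)^{-1}\Psi(\tau)G(0)$ is diagonal. Its logarithmic $\tau$-derivative is
$$G^{-1}V_aG-G^{-1}G_\tau=-ia\sigma_3+O(\lambda^{-1}).$$
It follows that
$$\alpha+\beta y=e^{-i\theta_j},\qquad\theta_j=a_j+O(\lambda^{-1}).$$
Here $\theta_j$ is meromorphic at infinity and analytic in $R$. It has real Laurent coefficients, because $\Psi$ is unitary for real $\lambda$.

Let $\partial$ be either the prime or the dot. Logarithmic differentiation, together with $\alpha^2-\beta^2R=1$, gives
$$y\,\partial\theta_j=iR\,(\alpha\,\partial\beta-\beta\,\partial\alpha)+\tfrac i2\,\alpha\beta\,\partial R .$$
The right side is entire and the left side has polynomial growth. So $y\,\partial\theta_j$ is a polynomial, and at each root $e$ of $R$,
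$$(y\,\partial\theta_j)(e)=\gamma_j(e)\,(\partial R)(e), \tag{8}$$
where $\gamma_j=\frac i2\alpha\beta$ does not depend on $\partial$.

*Step 3: deformations that keep the period.* For $j=1$ and $R=R^0$ we have $\Psi(1)=M(0,\cdot)$, so $\alpha=\Delta$ and $\beta=-i\beta_0$. Neither vanishes at a root of $R^0$. Thus $\gamma_1(e)\neq0$ at all $2n$ roots.

Suppose that a variation $\dot R$ at $R^0$ has $\dot a_1=0$. Then $\dot\theta_1=O(\lambda^{-1})$, so $y\dot\theta_1\in\mathcal P$. By (8), this polynomial determines $\dot R$, whose degree is less than $2n$. Hence the differential of $R\mapsto a_1(R)$, a map from $\mathbb R^{2n}$ to $\mathbb R^n$, has kernel of dimension at most $n$ and is onto. Near $R^0$, the set
$$\mathcal N=\{R:\ a_1(R)=L\lambda\}$$
is therefore an analytic manifold of dimension $n$.

*Step 4: a persistent resonance gives a special arc.* On $\mathcal N$ define frequencies by $2\lambda^2=\sum_{j=1}^n\omega_ja_j$. Put
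$$p=\frac{\theta_1}{L}=\lambda+\frac{\ell}{\lambda}+O(\lambda^{-2}),\qquad q=\sum_{j<n}\omega_j\theta_j=2\lambda^2-\pi\omega_n+O(\lambda^{-1}).$$
Suppose that a nontrivial linear relation among $\omega_1,\dots,\omega_{n-1}$ holds on a nonempty open subset of $\mathcal N$. There the map
$$R\mapsto(\omega_1,\dots,\omega_{n-1},\,4\ell+\pi\omega_n)$$
has rank less than $n$. By the constant rank theorem, it is constant along some nonconstant smooth arc $R_s$.

Along this arc, $p$ and $q$ are combinations of the $\theta_j$ with constant coefficients. By (8), the polynomial $y^2(\dot p\,q'-\dot q\,p')$ vanishes at every root of $R_s$. So $\dot p\,q'-\dot q\,p'$ is itself a polynomial. At infinity it equals $4\dot\ell+\pi\dot\omega_n+O(\lambda^{-1})=O(\lambda^{-1})$, so it vanishes identically. This says that, near infinity,
$$q_s=\Phi(p_s)\quad\text{with }\Phi\text{ independent of }s. \tag{9}$$

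*Step 5: no such arc exists.* We show that $\Phi$ determines $R$. Since $yp'$ and $yq'$ are polynomials, the functions
$$v=\frac{d\Phi}{dp}(p)=\frac{q'}{p'},\qquad w=\Big(\frac{d^2\Phi}{dp^2}(p)\Big)^2=\frac{v'^2}{p'^2}$$
are rational in $\lambda$. We claim that they generate the field $\mathbb C(\lambda)$.

By Lüroth's theorem, $\mathbb C(v,w)=\mathbb C(\phi)$ for some rational $\phi$, and we may take $\phi(\infty)=\infty$. This pole is simple, because $v\sim4\lambda$ is a rational function of $\phi$. Now $p'^2=v'^2/w=r(\phi)\,\phi'^2$ for a rational function $r$. Letting $\lambda\to\infty$ shows that $r(\infty)$ is finite and nonzero. A finite pole of $\phi$ would then be a pole of $p'^2$ of order at least four. But $p'^2=(yp')^2/R$ has only simple poles. So $\phi$ has degree one, and the claim follows.

Take two parameter values $s,\tilde s$, and let $\chi=p_{\tilde s}^{-1}\circ p_s=\lambda+O(\lambda^{-1})$. By (9), $v_{\tilde s}\circ\chi=v_s$ and $w_{\tilde s}\circ\chi=w_s$. Since $\lambda$ is a rational expression in $v_{\tilde s}$ and $w_{\tilde s}$, the germ $\chi$ is the same expression in $v_s$ and $w_s$. Hence $\chi$ is rational. By symmetry so is $\chi^{-1}$. Thus $\chi$ is a Möbius map, and its expansion forces $\chi(\lambda)=\lambda$.

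So $p_s=p_{\tilde s}$. The roots of $R$ are exactly the points where $p'^2=(yp')^2/R$ has odd order. Therefore $R_s=R_{\tilde s}$, which contradicts the choice of the arc.

*Step 6: conclusion.* Each nontrivial integer relation among $\omega_1,\dots,\omega_{n-1}$ holds only on a closed nowhere dense subset of $\mathcal N$. By Baire's theorem, there are $R_k\to R^0$ in $\mathcal N$ at which these frequencies are rationally independent.

Let $u_k$ be the solution (7) starting from $H_{R_k}$. It is $L$-periodic, and $u_k(\cdot,0)\to u_0$ in $C^1$. The modulus $|u_H|$ is a function on the torus $\mathcal P/(\mathbb Za_1+\dots+\mathbb Za_{n-1}+\mathbb Ra_n)$. By Kronecker's theorem, the time orbit is dense in this torus for each $x$. Proposition 3 and $S_\pm(R_k)\to S_\pm(u_0)$ complete the proof. ∎

## 4 Maximum Amplitude Amplification

### 4.1 Typical Wave Groups

Call a subset of $H^1$ *thin* if it is covered by the zero sets of countably many real-analytic functions, each defined on a ball and not identically zero.

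A thin set is meagre. It also has probability zero under every Gaussian measure with full support in $H^1$. To see this, choose countably many Cameron–Martin vectors with dense span. At each zero of an analytic $F\not\equiv0$, some iterated derivative along these vectors is nonzero. Hence $\{F=0\}$ is covered by countably many sets of the form $\{\tilde F=0,\ \partial_e\tilde F\ne0\}$. Such a set meets each line parallel to $e$ in a countable set, so it is null by Fubini's theorem.

We use the following result of Kappeler and Topalov [10, Theorems 1.1 and 1.2, Corollary 1.1 and the accompanying remarks], rescaled to period $L$. *Profiles whose eigenvalues are all simple are dense in $H^1$. Each has an open neighbourhood $\mathcal W\subset H^1$ with real-analytic coordinates $(z_j)_{j\in\mathbb Z}$, ranging over an open subset of $\{z:\sum(1+j^2)|z_j|^2<\infty\}$, such that:*

- *the rotations $z_j\mapsto e^{i\vartheta_j}z_j$ preserve $\mathcal W$ and the eigenvalues;*
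- *equation (2) reads $dz_j/dt=-i\Omega_jz_j$, where the real frequencies $\Omega_j$ are analytic and invariant under the rotations;*
- *all non-real eigenvalues are simple in $\mathcal W$, and finite-gap profiles are dense in $\mathcal W$.*

We write $\vartheta\cdot u$ for the action of the compact group $(\mathbb R/2\pi\mathbb Z)^{\mathbb Z}$ by these rotations. It is jointly continuous.

**Theorem 5.** *There is a thin set $\mathcal E\subset H^1$ such that, for every $u_0\notin\mathcal E$ and every $x$, the set of limit points of $|u(x,t)|$ as $t\to\infty$ is $[S_-(u_0),S_+(u_0)]$. In particular,*
$$\sup_{x',t}|u(x',t)|=\limsup_{t\to\infty}|u(x,t)|=\sum_j\operatorname{Im}\lambda_j(u_0).$$

**Proof.** First, the profiles with a multiple eigenvalue form a thin set. Indeed, for each disc in the counting lemma, form the monic polynomial whose roots are the eigenvalues in that disc. Its discriminant is locally analytic in $u$, by the argument principle. It is not identically zero, because simple spectra are dense.

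Cover the remaining profiles by countably many balls $\mathcal U$, each contained in some $\mathcal W$. Fix one ball. Let $\mathcal M$ be the group of finitely supported integer sequences $m$ such that $m\cdot\Omega\equiv0$ on $\mathcal U$. Define the compact group
$$\Gamma=\{\vartheta:\ m\cdot\vartheta=0 \bmod 2\pi\ \text{ for all }m\in\mathcal M\}.$$
The solution starting at any $u_0\in\mathcal U$ stays in $\Gamma\cdot u_0$. For fixed $x$, the functions
$$F_+(u_0)=\max_{\vartheta\in\Gamma}|(\vartheta\cdot u_0)(x)|,\qquad F_-(u_0)=\min_{\vartheta\in\Gamma}|(\vartheta\cdot u_0)(x)|$$
are continuous on $\mathcal U$. Theorem 2 gives $S_-\le F_-\le F_+\le S_+$.

Having at least three eigenvalues in $\mathbb C_+$ is an open condition, and it holds whenever the spectrum is simple. So the profiles to which Proposition 4 applies are dense in $\mathcal U$. For such a profile,
$$F_+(u_0)=\lim_kF_+(u_k(\cdot,0))\ge S_+(u_0),$$
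and likewise $F_-(u_0)\le S_-(u_0)$. By Proposition 1 and density,
$$F_\pm=S_\pm\quad\text{on all of }\mathcal U,\text{ for every }x. \tag{10}$$

Now remove from $\mathcal U$ the thin set on which $m\cdot\Omega=0$ for some finitely supported integer sequence $m\notin\mathcal M$. This set does not depend on $x$. For each remaining $u_0$ and each $T$, Kronecker's theorem shows that $\{-t\Omega(u_0):t\ge T\}$ is dense in $\Gamma$. Hence every point of $\Gamma\cdot u_0$ is a limit of $u(\cdot,t_k)$ for some $t_k\to\infty$.

By (10), the upper and lower limits of $|u(x,t)|$ are $S_+$ and $S_-$. Continuity in $t$ gives all the values in between. We take for $\mathcal E$ the union of the thin sets removed. ∎

### 4.2 Benjamin–Feir Instability

**Theorem 6.** *Fix $\kappa>0$, and let $\mathcal A(\kappa)$ be given by (1). For every $\delta>0$ there is $\varepsilon>0$ such that, whenever $\|u_0-1\|_{H^1}<\varepsilon$:*

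1. *$2-\mathcal A(\kappa)-\delta\le|u(x,t)|\le\mathcal A(\kappa)+\delta$ for all $x$ and $t$;*
2. *if $u_0\notin\mathcal E$, then $\limsup_{t\to\infty}|u(x,t)|\ge\mathcal A(\kappa)-\delta$ for every $x$.*

*In particular,*
$$\lim_{\varepsilon\to0}\ \sup_{\|u_0-1\|_{H^1}<\varepsilon}\ \sup_{x,t}|u(x,t)|=\mathcal A(\kappa).$$

**Proof.** For $u=1$ we have $D=\sin^2(L\sqrt{\lambda^2+1})$, and $\pi/L=\kappa/\sqrt2$. The zeros in $\mathbb C_+$ are the simple zero $i$ and the double zeros $i\sqrt{1-j^2\kappa^2/2}$, $1\le j<\sqrt2/\kappa$. Thus $S_+(1)=\mathcal A(\kappa)$ and $b_{\max}(1)=1$. Apply Proposition 1 and Theorems 2 and 5. ∎

We distinguish the following cases.

- For $1/\sqrt2\le\kappa<\sqrt2$ there is one unstable mode, and $\mathcal A$ equals the SFB factor. In the limit $\varepsilon\to0$, no perturbation of this period exceeds the SFB at any time.
- Solving $\sqrt{1-\kappa^2/2}+\sqrt{1-2\kappa^2}=1$ shows that $\mathcal A(\kappa)>3$ exactly when
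$$\kappa<\tfrac13\sqrt{4\sqrt{13}-10}\approx0.701 .$$
In this range, almost every small perturbation exceeds the factor three at every position. For $\kappa=0.5$, the factor is about $4.29$, against $2.87$ for the SFB.
- Comparing the sum (1) with the area of a half-ellipse gives $|\mathcal A(\kappa)-\pi/(\sqrt2\,\kappa)|\le1$. So the factor grows linearly with the period.

## 5 Wave Dislocation and Phase Singularity

We say that a solution has a *wave dislocation* in a rectangle of the $(x,t)$ plane if $u\neq0$ on the boundary and the phase of $u$ changes by $\pm2\pi$ around it. The amplitude then vanishes inside the rectangle, and one crest of the physical wave is created or lost.

**Theorem 7.** *If $2b_{\max}(u_0)>S_+(u_0)$, the solution never vanishes. In the open set where $2b_{\max}<S_+$, every profile outside a meagre set produces wave dislocations at arbitrarily large times.*

*In particular, for $\kappa>\sqrt{3/2}$ no sufficiently small perturbation of the plane wave produces a dislocation. For $\kappa<\sqrt{3/2}$, all sufficiently small perturbations outside a meagre set produce infinitely many.*

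**Proof.** The first statement follows from Theorem 2.

Let $\mathcal O$ be the set of profiles whose solution has a dislocation. It is open, by continuous dependence on the data. We claim that every $v\in H^1$ with $v(0)=0$ lies in its closure. Approximate $v$ by trigonometric polynomials $\tilde v$ with
$$\tilde v(0)=0,\qquad\operatorname{Re}\big(\overline{\tilde v_x(0)}\,\tilde v_{xx}(0)\big)\ne0 .$$
For the smooth solution starting at $\tilde v$, equation (2) gives $u_t=iu_{xx}$ at the origin. The Jacobian of $(x,t)\mapsto u$ there is $\operatorname{Im}(\bar u_xu_t)=\operatorname{Re}(\bar u_xu_{xx})\neq0$. So $\tilde v\in\mathcal O$, which proves the claim.

Take $\mathcal U$ and $\Gamma$ from the proof of Theorem 5, and let $\mathcal U'=\mathcal U\cap\{2b_{\max}<S_+\}$. By (10), each $u_0\in\mathcal U'$ has a rotation $\vartheta\cdot u_0$, $\vartheta\in\Gamma$, that vanishes at $x=0$. Each $\vartheta$ is a homeomorphism of $\mathcal W$. By the claim, the open set
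$$\{u_0\in\mathcal U':\ \Gamma\cdot u_0\text{ meets }\mathcal O\}$$
is dense in $\mathcal U'$. If $u_0$ lies in this set and not in $\mathcal E$, then $u(\cdot,t_k)$ converges to a point of $\mathcal O$ for some $t_k\to\infty$. The corresponding rectangle, shifted by $t_k$, carries a dislocation of $u$ for all large $k$. The countably many balls $\mathcal U$ have dense union, so the second statement follows.

Finally, $2b_{\max}(1)-S_+(1)=2-\mathcal A(\kappa)$ has the sign of $\kappa-\sqrt{3/2}$. By Proposition 1, a nonzero sign persists near $u_0=1$. ∎

## 6 Extreme Waves in Perspective

The number (1) has appeared before. Chin et al. [5] found it as the peak height of the highest-order Akhmediev breather of a given period, so factors above three were known for specially tuned data. Theorem 6 adds that no small perturbation can do better, and that over long times no tuning is needed.

For finite-gap solutions, the sharp bound $S_+$ is due to Bertola and Tovbis [2] and to Wright [16], who had first treated the two-phase case. Bertola and Tovbis also found the minimum when one band dominates the others. The factorization of $R$ at critical points in Proposition 3 follows Wright's approach, which he has recently extended to finite-gap solutions of the modified KdV equation [17]. Theorem 2 removes the finite-gap assumption and allows multiple eigenvalues. Its proof is different, and rests on the contractive matrix function $\Theta$.

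Bertola and Tovbis also observe that a generic finite-gap solution approaches its bound, because its winding in $x$ is irrational. For a periodic wave group that winding is closed, and the peak must be reached through the evolution in time. This is what Proposition 4 and Theorem 5 establish. Period-preserving deformations were studied by Grinevich and Schmidt [8]. The use of $\dot p\,dq-\dot q\,dp$ comes from Krichever's averaging theory [13], and related nondegeneracy results for finite-gap NLS solutions are due to Bikbaev [3].

Grinevich and Santini [7] describe generic periodic perturbations of the plane wave at leading order, after closing the gaps of the stable modes. Their formulas predict when individual peaks occur, which our results do not. The bounds proved here keep all the gaps and hold for all time.

## 7 Conclusions

The periodic spectrum bounds the amplitude of every periodic NLS wave group of finite energy. For almost every wave group, it gives the exact long-time range of the amplitude at each position. For the BF instability, the amplification factor is $\mathcal A(\kappa)$. The limit of three found in [11] holds for general small perturbations when $\kappa$ is above approximately $0.701$, and it fails for almost all of them below that value. By contrast, the dislocation threshold $\sqrt{3/2}$ found in [11] remains valid for generic small perturbations.

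## 8 Open Problems and Future Research

- Theorem 5 gives no estimate of the waiting time before the amplitude comes close to $S_+$. Such an estimate is needed for wave generation in a basin of finite length.
- The bounds apply to the symmetric BF profile $1+\varepsilon\cos\kappa\xi$, but we have not shown that this particular profile approaches them.
- Theorem 7 holds outside a meagre set. We do not know whether that set is also null for Gaussian measures.

## Appendix A: Some Formulas Related to the Periodic Spectrum

**Derivation of (5).** For $\lambda=i\nu$, the ratios $r=\varphi_2/\varphi_1$ and $\tilde r=\varphi_1/\varphi_2$ of solutions of (3) satisfy
$$r_x=-2\nu r-\bar u-ur^2,\qquad\tilde r_x=2\nu\tilde r+u+\bar u\tilde r^2 .$$
For $\nu>\|u\|_\infty$, the contraction principle in the unit ball of continuous periodic functions gives periodic solutions
$$r(x)=-\int_0^\infty e^{-2\nu s}(\bar u+ur^2)(x-s)\,ds,\qquad\tilde r(x)=-\int_0^\infty e^{-2\nu s}(u+\bar u\tilde r^2)(x+s)\,ds .$$
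Both are $O(\nu^{-1})$. Since $u$ is continuous, $r=-\bar u/(2\nu)+o(\nu^{-1})$ and $\tilde r=-u/(2\nu)+o(\nu^{-1})$.

By periodicity, the columns of $G=\begin{pmatrix}1&\tilde r\\r&1\end{pmatrix}$ are eigenvectors of $M(x,i\nu)$. Thus $K=\sqrt D\,G\sigma_3G^{-1}$, with the branch fixed by (4). Finally,
$$G\sigma_3G^{-1}=\sigma_3+\begin{pmatrix}0&-2\tilde r\\2r&0\end{pmatrix}+O(\nu^{-2}),$$
which is (5).

**Derivation of (6).** By symmetry, we may assume $b=\operatorname{Im}\lambda>0$. Let $\varphi$ be a periodic or antiperiodic eigenfunction. The functions
$$\rho=|\varphi_1|^2+|\varphi_2|^2,\qquad d=|\varphi_1|^2-|\varphi_2|^2,\qquad\zeta=\bar\varphi_1\varphi_2$$
are $L$-periodic. They satisfy $|d|\le\rho$, $|\zeta|\le\rho/2$, and
$$\rho_x=2bd,\qquad d_x=2b\rho+4\operatorname{Re}(u\zeta),\qquad\zeta_x=2i(\operatorname{Re}\lambda)\zeta-\bar ud .$$
Normalize the mean value to $\langle\rho\rangle=1$. Since $b<\pi/(4L)$, the first equation bounds $\rho$ uniformly. Averaging the first two equations gives
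$$\langle d\rangle=0,\qquad b=-2\operatorname{Re}\langle u\zeta\rangle .$$
Substitute $\zeta=(\zeta_x+\bar ud)/(2i\operatorname{Re}\lambda)$ and integrate by parts. This gives $\int_0^xu\zeta=O(|m|^{-1})$ for $0\le x\le L$. Hence $b=O(|m|^{-1})$, and the second equation yields $\|d\|_\infty=O(|m|^{-1})$.

We have $|\hat\zeta_m|\le\frac12$. For $k\ne m$, the third equation gives $|\hat\zeta_k|\le C\,|\widehat{(\bar ud)}_k|/|k-m|$, and also $(1+|k|)\,|k-m|\ge|m|$. Therefore
$$b\le2\sum_k|\hat u_{-k}||\hat\zeta_k|\le|\hat u_{-m}|+\frac{C}{|m|}\,\|u\|_{H^1}\|\bar ud\|_{L^2}\le|\hat u_{-m}|+\frac{C}{m^2}.$$

## References

[1] Akhmediev, N. N., Korneev, V. I. Modulation instability and periodic solutions of the nonlinear Schrödinger equation. *Theoretical and Mathematical Physics*, 69:1089–1093, 1986.

[2] Bertola, M., Tovbis, A. Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schrödinger equation. *Communications in Mathematical Physics*, 354:525–547, 2017.

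[3] Bikbaev, R. F. Nondegeneracy of amplitude-frequency modulation for finite-gap solutions of integrable nonlinear equations. *Mathematical Notes*, 59:39–44, 1996.

[4] Bourgain, J. Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I. *Geometric and Functional Analysis*, 3:107–156, 1993.

[5] Chin, S. A., Ashour, O. A., Nikolić, S. N., Belić, M. R. Maximal intensity higher-order Akhmediev breathers of the nonlinear Schrödinger equation and their systematic generation. *Physics Letters A*, 380, 2016. arXiv:1607.04504.

[6] Grébert, B., Kappeler, T. *The Defocusing NLS Equation and Its Normal Form*. European Mathematical Society, 2014.

[7] Grinevich, P. G., Santini, P. M. The finite gap method and the periodic NLS Cauchy problem of the anomalous waves, for a finite number of unstable modes. *Russian Mathematical Surveys*, 74(2), 2019. arXiv:1810.09247.

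[8] Grinevich, P. G., Schmidt, M. U. Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations. *Physica D*, 87:73–98, 1995.

[9] Kappeler, T., Lohrmann, P., Topalov, P. Generic non-selfadjoint Zakharov–Shabat operators. *Mathematische Annalen*, 359, 2014. arXiv:1204.5200.

[10] Kappeler, T., Topalov, P. Arnold–Liouville theorem for integrable PDEs: a case study of the focusing NLS equation. arXiv:2002.11638, 2020.

[11] Karjanto, N. *Wave Group Evolution and Interaction*. Master thesis, University of Twente, 2003. arXiv:2003.05742.

[12] Krein, M. G., Naimark, M. A. The method of symmetric and Hermitian forms in the theory of the separation of the roots of algebraic equations. *Linear and Multilinear Algebra*, 10:265–308, 1981.

[13] Krichever, I. M. Method of averaging for two-dimensional "integrable" equations. *Functional Analysis and Its Applications*, 22:200–213, 1988.

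[14] Potapov, V. P. The multiplicative structure of J-contractive matrix functions. *Trudy Moskovskogo Matematicheskogo Obshchestva*, 4:125–236, 1955.

[15] Previato, E. Hyperelliptic quasi-periodic and soliton solutions of the nonlinear Schrödinger equation. *Duke Mathematical Journal*, 52:329–377, 1985.

[16] Wright, O. C. Sharp upper bound for amplitudes of hyperelliptic solutions of the focusing nonlinear Schrödinger equation. *Nonlinearity*, 32, 2019.

[17] Wright, O. C. Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg–de Vries equation. arXiv:2607.01348, 2026.
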